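\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\avg}{\mathop{\rm avg}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\title{Partial spin freezing in the randomly stacked $S$=1/2 Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated Heisenberg plane cannot freeze at positive temperature. We prove that a
weakly coupled stack of $S$=1/2 square-lattice antiferromagnets does, at all temperatures
below a constant times $J/\ln(J/|J_\perp|)$. The interplane exchange $J_\perp$ may be
arbitrarily small, and from one pair of planes to the next it may change in sign and,
within any fixed ratio, in size. The freezing is partial. The frozen spectral weight is
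correlated between planes and lies on rods in reciprocal space. The rest, at least two
thirds of the total, is inelastic and two-dimensional up to an arbitrarily small error.
These are the features observed in La$_2$Cu$_{0.94}$Li$_{0.06}$O$_4$, and in this model
they arise without phase separation.
\end{abstract}

\maketitle

The CuO$_2$ planes of La$_2$CuO$_4$ are nearly ideal $S$=1/2 Heisenberg antiferromagnets,
with an in-plane exchange $J$ far larger than the interplane exchange $J_\perp$. Hole
doping replaces their N\'eel order by a spin glass~\cite{hasselmann}. Chen
et~al.~\cite{chen} found by neutron scattering that only part of the magnetic signal of
La$_2$Cu$_{0.94}$Li$_{0.06}$O$_4$ freezes. That part is correlated between planes and
lies on rods through the $(\pi,\pi)$ points. The remainder is two-dimensional (2D) and
stays dynamic. They attributed this to interlayer disorder and to a separation of the
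sample into glassy and liquid regions, and they asked for a theory that retains $J_\perp$.

However, such behavior has to our knowledge never been derived from a short-range
$S$=1/2 Hamiltonian. For uniform stacks, interlayer mean-field theory, field theory and
simulations give an ordering temperature of order
$J/\ln(J/J_\perp)$~\cite{sip,chn,yasuda}. Randomly layered classical magnets have been
treated by renormalization group methods~\cite{mohan}. The standard rigorous
method~\cite{dls} needs reflection positivity in every direction, and for $S$=1/2 it gave
order for uniform $0.16\le J_\perp/J\le1$~\cite{kls}. Random stacking destroys
reflection positivity across the planes. Random signs are also a real obstacle: they can
be gauged away for classical spins~\cite{mattis}, but not for quantum spins.

Recently, Chadha et~al.~\cite{chadha} proved that the isolated $S$=1/2 plane is ordered
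at $T=0$. Mishra and Senthilkumar~\cite{mishra} proved order without translation
invariance when all couplings are nearly equal, in three dimensions at $T=0$ and in four
or more dimensions at $T>0$. Here we treat three dimensions at $T>0$, with interplane
couplings that are arbitrarily weak, strongly disordered and of either sign. We prove
that the stack freezes up to the expected logarithmic temperature scale, and we determine
how its spectral weight divides into frozen and liquid parts. The new ingredient is a
self-improving estimate, based on the Lee--Yang theorem, which takes the place of
reflection positivity across the planes.

We set $J=k_B=1$ and $\beta=1/T$, and study the Gibbs state $\langle\cdot\rangle$ of
\begin{equation}
H=\sum_{z}\sum_{\langle xy\rangle}{\bf S}_{x,z}\cdot{\bf S}_{y,z}
+\sum_z J_z\sum_x{\bf S}_{x,z}\cdot{\bf S}_{x,z+1},\qquad r\le|J_z|\le Kr .
\label{H}
\end{equation}
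The site $x$ runs over an $L\times L$ torus, with $L$ a power of two. There are
$L_\perp\ge L$ planes, with free ends. Put $\eta_1=1$,
$\eta_{z+1}=-\eta_z\,{\rm sgn}J_z$ and $\bn_{x,z}=\eta_z(-1)^{x_1+x_2}{\bf S}_{x,z}$, so
that every bond is a negative multiple of $\bn\cdot\bn'$. Let $\bN_A$ be the average of
$\bn$ over a set $A$, and $\bN_z$ its average over plane $z$. Let
$\bn_{\kappa,z}=L^{-1}\sum_xe^{-i\kappa\cdot x}\bn_{x,z}$, so that $\kappa$ is measured
from $(\pi,\pi)$. The dynamic structure factor of plane $z$ is normalized by
$\int S_z(\kappa,E)\,dE=S_z(\kappa)=\langle\bn_{\kappa,z}\cdot\bn_{-\kappa,z}\rangle$.
The total weight per spin is $L^{-2}\sum_\kappa S_z(\kappa)=3/4$. We write $m_*$ for the
spontaneous staggered moment of an isolated plane at $T=0$, and $C,c$ for positive
absolute constants.

{\it Theorem. For every $K\ge1$ and $\epsilon>0$ there are $r_0,c_0,a>0$ with the
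following property. Let $0<r\le r_0$ and $0<T\le c_0/\ln(1/r)$, and let $L$ be large
enough. For every sequence $J_z$ allowed by Eq.~(\ref{H}) there are numbers
$m_z\ge5\times10^{-7}$ such that
\begin{align}
\bigl|\langle\bN_z\cdot\bN_{z'}\rangle/(m_zm_{z'})-1\bigr|&\le\epsilon,
 &&|z-z'|\le L^a,\label{frozen}\\
L^{-2}\sum_{\kappa\ne0}|\langle\bn_{\kappa,z}\cdot\bn_{-\kappa,z'}\rangle|&\le\epsilon,
 &&z\ne z',\label{twoD}\\
L^{-2}\sum_{\kappa\ne0}\int_{|E|\le\omega}S_z(\kappa,E)\,dE&\le\epsilon+C\omega\ln(1/\omega),
 &&0<\omega\le1/2.\label{liquid}
\end{align}
If also $T\le c_0r$, then $|m_z-m_*|\le\epsilon$ for all $z$.}

Equation~(\ref{frozen}) says that every plane carries a frozen moment, locked to those of
the other planes. Equations~(\ref{twoD}) and (\ref{liquid}) say that the remaining weight
is 2D and inelastic.

We take one fact about the isolated plane from the recent literature. Every
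translation-invariant state of the infinite plane that minimizes the energy density, and
is invariant under spin rotations, the symmetries of the square and time reversal, has
Bragg weight at least $7.6\times10^{-4}$ per spin component at $(\pi,\pi)$. This is the
computer-assisted theorem of Ref.~\cite{chadha}, in the form given in Corollary~1.3 of
Ref.~\cite{mishra}. The proof below first locks neighboring planes on one length scale,
and then carries the locking to all scales. It uses four tools, valid for a stack of any
thickness.

The first tool is Gaussian domination~\cite{dls}. Put
$\Phi(V)=\ln({\rm Tr}\,e^{-\beta H+V}/{\rm Tr}\,e^{-\beta H})$, and let $D(\rho)$ be the
relative entropy of a state $\rho$ with respect to the Gibbs state. The variational
principle reads $\Phi(V)=\max_\rho[\langle V\rangle_\rho-D(\rho)]$. A mirror
perpendicular to the planes and midway between sites, combined with time reversal, maps
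$\bn$ to $\bn$. It cuts only in-plane antiferromagnetic bonds, so $H$ is reflection
positive in it for any $J_z$. Hence, for a real field $h$ with zero sum in each plane,
\begin{equation}
\Phi\Bigl(\beta\sum h_{x,z}n^\alpha_{x,z}\Bigr)\le\frac\beta2\,\bigl(h,(-\nabla^2)^{-1}h\bigr),
\qquad S_z(\kappa)\le C\Bigl(\frac1{|\kappa|}+\frac T{|\kappa|^2}\Bigr).
\label{GD}
\end{equation}
Here $\nabla^2$ is the in-plane lattice Laplacian. The second inequality is the usual
infrared bound that follows from the first.

The second tool is the chessboard estimate~\cite{fl} for the same mirrors. Divide the
stack into $\mathcal N$ equal square columns whose side is a power of two. Call
$d(\rho)=D(\rho)/\mathcal N$ the {\it cost} of $\rho$. For a Hermitian $V$ in one column,
let $\bar V$ be the mean of its mirror images in all the columns. Its upper value at
{\it strength} $\lambda>0$ is
\begin{equation}
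U_\lambda(V)=\frac{\Phi(\lambda\mathcal N\bar V)}{\lambda\mathcal N}
=\max_\rho\Bigl[\langle\bar V\rangle_\rho-\frac{d(\rho)}\lambda\Bigr].
\label{U}
\end{equation}
The maximizer costs at most $2\lambda\|V\|$. The functional $U_\lambda$ increases with
$\lambda$, is monotone and convex in $V$, and is invariant under spin rotations. It obeys
$U_\lambda(qV)=qU_{q\lambda}(V)$ for $q>0$, and $\langle V\rangle\le U_\lambda(V)$. The
chessboard estimate states that, for any choice of one operator $V_c$ in each column $c$
and any $\rho$,
\begin{equation}
\avg_c\langle V_c\rangle_\rho\le\avg_cU_\lambda(V_c)+d(\rho)/\lambda .
\label{chess}
\end{equation}
Setting some $V_c$ to zero gives a {\it spreading rule}. If $V_1,\dots,V_q$ lie in
distinct small columns inside one large column, then
\begin{equation}
U^{\rm large}_{q\lambda}\bigl(\avg_jV_j\bigr)\le\max_jU^{\rm small}_\lambda(V_j).
\label{spread}
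\end{equation}
In particular, an upper bound on $U_\lambda$ stays valid when the columns are enlarged.

The third tool is the Lee--Yang theorem~\cite{asano,dunlop}. The trace
${\rm Tr}\exp[-\beta H+\sum(h_{x,z}n^3_{x,z}+h'_{x,z}n^1_{x,z})]$ is nonzero in two cases:
(i) $h'=0$, and $h$ is a nonnegative pattern times a complex number with positive real
part; (ii) $h\ge0$, and $h'$ is a real pattern bounded in modulus by $h$, times a complex
number of modulus less than one.

We recall the argument, since our bonds have both signs. Rotate every spin with
$\bn=-{\bf S}$ by $\pi$ about axis 2, and write the trace as a Trotter product. Attach to
each factor $W$ the polynomial $\sum\langle s|W|s'\rangle y^sy'^{s'}$, with $s=0$ for spin
up and $s=1$ for spin down. Up to relabeling, a bond of either sign gives
$(1+y_1y_1')(1+y_2y_2')+\tau(1+y_1y_2')(1+y_2y_1')$ with small $\tau>0$. This has no zero
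with all variables in the open unit disk, because $y\mapsto(1+yy_1')/(1+yy_2')$ maps the
disk onto a convex set that avoids the origin. A field factor gives
$e^{\tau h}+e^{-\tau h}yy'$ in case (i), and $1+\tau h+(1-\tau h)yy'+\tau h'(y+y')$ in
case (ii). In both, the constant term dominates. Asano contractions preserve the absence
of zeros and yield the trace at the boundary point $(1,\dots,1)$. Hurwitz's theorem in the
complex parameter finishes the argument.

The fourth tool makes block spins classical by measuring them. Conditioning on
measurements is a known route to mean-field bounds~\cite{bh}, and measured spins also
enter the multiscale argument of Ref.~\cite{mishra}. Suppose that each column contains at
most two block spins, each an average of $\bn$ over at least $b^2$ sites with weights
bounded by $C$. For every $\rho$ and integer $\nu\ge1$ there is a random state
$\tilde\rho$ such that
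\begin{equation}
\EE\,d(\tilde\rho)\le d(\rho)+C\nu\Bigl(1+\frac\beta{b^2}\Bigr),\qquad
\Bigl|\EE|\langle\bY\rangle_{\tilde\rho}|^2-\langle|\bY|^2\rangle_\rho\Bigr|
\le C\Bigl(\frac1\nu+\frac\nu{b^2}\Bigr)
\label{meas}
\end{equation}
for every bounded linear combination $\bY$ of the block spins of a column.

To see this, measure each component $O$ of each block spin $\nu$ times in succession. Use
the Kraus operators $(\cos\gamma O\pm\sin\gamma O)/\sqrt2$, with a constant $\gamma$ such
that $\gamma\|O\|\le\pi/8$. The outcomes $\pm1$ have mean $\sin2\gamma O$, so they estimate
$O$ with mean square error $C/\nu$. Averaged over its outcome, one step applies
$e^{\pm i\gamma O}$ with equal probabilities. It changes the energy by at most
$\gamma^2\|[O,[O,H]]\|\le C/b^2$. It also changes any quadratic expression in the block
spins of its own column by at most $C/b^2$, and it commutes with those of other columns.
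Thus the final conditional variances average to at most $C(1/\nu+\nu/b^2)$, which gives
the second bound. The averaged step does not lower the entropy, and conditioning on its
outcome lowers the mean entropy by at most $\ln2$. This gives the first bound.

The parameters are chosen in the following order. Take $\delta>0$ small, put
$t^2=20\delta$ and $G=4/t^4$, and take a power of two $\Lambda\ge36G^2$. Next take $\nu$
large and $\sigma$ small. Define the basic length $b$ and the integer $i_*$ by
\begin{equation}
L=b\Lambda^{i_*},\qquad\sigma/\Lambda<b\sqrt r\le\sigma .
\end{equation}
Then take $\theta$ small and put $\lambda_0=\theta\beta$. Finally take $r_0$ and $c_0$
small and $L$ large, so that $T$, $1/b$ and $T\ln b$ are as small as needed. The symbol
$o(1)$ denotes a quantity that these choices make arbitrarily small at fixed $\delta$ and
$K$, uniformly in the sequence $J_z$ and in the thickness of the stack.

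Let us begin with the scale $b$, using columns of side $b$. For an outer plane of a stack
define $p(h)=TL^{-2}\Phi(\beta h\sum_xn^3_x)$, its magnetization $\varphi=dp/dh\le1/2$,
and the Legendre transform $F(\mu)=\sup_h[h\mu-p(h)]\ge0$. Let $\bN_c$ be the average of
$\bn$ over the square that column $c$ cuts from this plane. Choosing the best uniform field
on each square in Eq.~(\ref{chess}) gives
\begin{equation}
TL^{-2}D(\rho)\ge\avg_cF(|\langle\bN_c\rangle_\rho|).
\label{F}
\end{equation}

Consider first an isolated plane, and call its function $p_0$. Every limit of its Gibbs
states as $T\to0$ and $L\to\infty$ is covered by the fact quoted above. Therefore
$\langle|\bN_A|^2\rangle\ge2\times10^{-3}$ for a square $A$ of any fixed side $R$, once
$T$ is small and $L$ is large. By the infrared bound, increasing the side from $R$ to $b$
lowers this quantity by at most $C/R+CT\ln b$. With $R$ a large power of two we get
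$\langle|\bN_c|^2\rangle\ge m_0\equiv10^{-3}$. Measure the Gibbs state, apply
Eq.~(\ref{F}) to $\tilde\rho$, and use $\mu\ge2\mu^2$ for $0\le\mu\le1/2$. The result is
\begin{equation}
p_0(h)\ge[2m_0-o(1)]\,h-o(r),\qquad h\ge0 .
\label{p0}
\end{equation}

Now cut a stack between planes $z$ and $z+1$, and put $g=|J_z|$. Label the two parts, and
the functions of their facing planes, by $\mp$. Let $D_\otimes$ be the relative entropy
with respect to the Gibbs state of the decoupled parts. Let $w$ be the free energy per unit
area gained by coupling them. Then
\begin{equation}
TL^{-2}D(\rho)=TL^{-2}D_\otimes(\rho)
-gL^{-2}\sum_x\langle\bn_{x,z}\cdot\bn_{x,z+1}\rangle_\rho+w .
\label{cut}
\end{equation}
We consider states with $TL^{-2}D\le g$, for which $TL^{-2}D_\otimes\le Cg$.

In such states, short wavelengths are uncorrelated across the cut. Let $\bn_\mp$ be the
spins of any one plane in each part. Let $\mathsf K$ be a real matrix on the plane, with
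range orthogonal to the constants and $\|(-\nabla^2)^{-1/2}\mathsf K\|\le Cb$. Measure
$n^\alpha_+$ projectively at every site. By monotonicity of relative entropy, the
conditional states of the lower part have mean relative entropy at most $D_\otimes$. Apply
Eq.~(\ref{GD}) to them with the field $v\mathsf Kn^\alpha_+$. This gives
$v\langle(n^\alpha_-,\mathsf Kn^\alpha_+)\rangle_\rho\le C(g+v^2b^2)L^2$, and the choice
$v=\pm\sqrt g/b$ yields
\begin{equation}
L^{-2}|\langle(\bn_-,\mathsf K\bn_+)\rangle_\rho|\le Cb\sqrt g=o(1).
\label{cross}
\end{equation}

By the Poincar\'e inequality, $\mathsf K$ may be the identity minus the average over each
square of side $b$. The coupling in Eq.~(\ref{cut}) can therefore be replaced by
$g\avg_c\langle\bN_{c-}\cdot\bN_{c+}\rangle_\rho$, with error $o(g)$. Measure these block
spins, using Eq.~(\ref{meas}) for the decoupled Hamiltonian, and call their conditional
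means $\bmu_{c\mp}$. The entropy $D_\otimes$ is at least the sum of the relative entropies
of the two parts. Equation~(\ref{F}) then gives
\begin{align}
TL^{-2}D(\rho)&\ge w-w_0+g\,\EE\avg_c\Psi(\bmu_{c-},\bmu_{c+})-o(g),\label{MF}\\
g\Psi(\bmu_-,\bmu_+)&=F_-(|\bmu_-|)+F_+(|\bmu_+|)-g\,\bmu_-\cdot\bmu_++w_0 ,\nonumber
\end{align}
where $w_0$ is fixed by $\min\Psi=0$. A minimizing pair is parallel, and its lengths obey
$a_\mp=\varphi_\mp(ga_\pm)$. The product of the Gibbs states in the fields $ga_\pm$ is a
trial state which shows that $w\ge w_0$. Equation~(\ref{MF}) with $D=0$ shows that
$w\le w_0+o(g)$.

Next we show that an outer plane is nearly as easy to magnetize as an isolated one. Let
the upper part be a single plane, so that $w_0=p_0(ga_-)-F_-(a_-)$. In a field $h\ge0$ on
that plane, a product trial state gains $p_0(ga_-+h)-F_-(a_-)$. This is at least
$w_0+p_0(h)$, because $p_0$ is convex and $p_0(0)=0$. Subtracting $w$, we find for the
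outer plane of every stack
\begin{equation}
p(h)\ge p_0(h)-o(r).
\label{outer}
\end{equation}
Return to a general cut and take $h=m_0r/4$. Equations~(\ref{p0}) and (\ref{outer}) give
$\varphi_\mp(h)\ge p_\mp(h)/h\ge m_0$, so $F_\mp(m_0)\le hm_0$. Hence
$w_0\ge gm_0^2/2$. Since $ga_-a_+\ge w_0$, it follows that $a_\mp\ge m_0^2$.

The lengths $a_\mp$ are stable. By case (i) of the Lee--Yang theorem and Hadamard
factorization, $\varphi(h)=TL^{-2}\sum_j2h/(h^2+h_j^2)$ with real $h_j$. Comparing term
by term gives $\varphi(h)-\varphi(qh)/q\le\frac12q^2[\varphi(h)-h\varphi'(h)]$ for
$q\ge1$. With $q=1/\varphi(h)$ the left side is at least $\varphi(h)/2$. Therefore
\begin{equation}
0\le h\varphi'(h)/\varphi(h)\le1-\varphi(h)^2 .
\label{contract}
\end{equation}
Suppose that $\Psi$ is small. Then $|\bmu_\mp|\ge m_0^2/2$, by the bound on $w_0$.
Optimizing over $\bmu_-$ cannot make $\Psi$ negative, so
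$F_-(|\bmu_-|)+p_-(g|\bmu_+|)-g|\bmu_-||\bmu_+|\le g\Psi$. Since $\varphi'\le C/g$ at
fields near $g|\bmu_+|$, this implies $|\bmu_-|=\varphi_-(g|\bmu_+|)+O(\sqrt\Psi)$. The
same holds with the labels exchanged. By Eq.~(\ref{contract}), these two maps are uniform
contractions in logarithmic variables, so $|\bmu_\mp|=a_\mp+O(\sqrt\Psi)$. Also
$|\bmu_-||\bmu_+|-\bmu_-\cdot\bmu_+\le\Psi$. Thus
\begin{equation}
(|\bmu_-|-a_-)^2+(|\bmu_+|-a_+)^2+|\bmu_-/a_--\bmu_+/a_+|^2\le C\Psi .
\label{stable}
\end{equation}
This also holds when $\Psi$ is not small, since the left side is bounded.

Define $m_z^2=\langle|\bN_A|^2\rangle$ for a square $A$ of side $b$ in plane $z$.
Equations~(\ref{meas}), (\ref{MF}) and (\ref{stable}), applied to the Gibbs state, give
$m_z=a_-+o(1)$ and $m_{z+1}=a_++o(1)$. In particular $m_z\ge m_0^2/2$. Let $\bM_A$ be the
average of $\bn_{x,z}/m_z$ over a block $A$. We measure the locking of two blocks, and the
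rigidity of the length of one block, by
\begin{equation}
\Delta_\lambda(A,B)=U_\lambda(|\bM_A-\bM_B|^2),\qquad
\varrho_\lambda(A)=\max_\pm U_\lambda\bigl(\pm(|\bM_A|^2-1)\bigr).
\end{equation}
Both are evaluated with the narrowest columns that contain the blocks.

Write $P_i$ for a square cut from a single plane by a column of side $b\Lambda^i$. For
squares $P_0$ and strengths up to $G\lambda_0$, the maximizers in Eq.~(\ref{U}) have
$TL^{-2}D\le CG\theta/b^2\le(CG\theta\Lambda^2/\sigma^2)\,g$. For small $\theta$, the same
three equations therefore give
\begin{equation}
\varrho_{G\lambda_0}(P_0)\le\delta,\qquad\Delta_{\lambda_0}(P_0,P_0')\le\delta ,
\label{base}
\end{equation}
where $P_0'$ lies directly above $P_0$ in the next plane. This completes the first scale.

Repeated use of Eq.~(\ref{base}) would accumulate errors without limit. The central step
is that the error can be reset, at the price of a fixed factor in strength. {\it For any
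two blocks $A,B$ of at least $b^2$ sites and any $\lambda\ge\lambda_0$,}
\begin{equation}
\Delta_\lambda(A,B),\ \varrho_\lambda(A),\ \varrho_\lambda(B)\le20\delta
\quad\Longrightarrow\quad\Delta_{t^4\lambda}(A,B)\le\delta .
\label{improve}
\end{equation}

To prove this, put $\bX=(\bM_A+\bM_B)/2$ and $\bY=(\bM_A-\bM_B)/2$, and recall that
$20\delta=t^2$. The operator inequalities $M^3_A\le(1+|\bM_A|^2)/2$ and
$Y^1\le t/4+|\bY|^2/t$ give $U_{2t\lambda}(M^3_{A,B})\le1+t^2$ and
$U_{2t\lambda}(Y^1)\le t$. Consequently
\begin{equation}
f(u)\equiv U_{t\lambda}(X^3+uY^1)\le1+t^2+ut,\qquad0\le u\le1 .
\label{fup}
\end{equation}
By case (ii) of the Lee--Yang theorem, $f$ extends analytically to $|u|<1$. It is even, by
a $\pi$ rotation about axis 3. We have $|f(0)|\le C$, and ${\rm Re}f\le C$ because
$|{\rm Tr}\,e^W|\le{\rm Tr}\,e^{(W+W^\dagger)/2}$. The Borel--Carath\'eodory inequality
then gives, with an absolute constant in the remainder,
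\begin{equation}
f(u)=f(0)+f_2u^2+O(u^4),\qquad|u|\le1/2 .
\label{taylor}
\end{equation}

Let $\rho$ be the maximizer for $\Delta_{t^4\lambda}(A,B)$. Measure $\bM_A$, $\bM_B$ and
their mirror images, with $\lceil t^{-3}\rceil$ in place of $\nu$. Since $T+b^{-2}$ is
small compared with $\theta t^7$, the mean cost of $\tilde\rho$ is at most $Ct^4\lambda$.
The second error in Eq.~(\ref{meas}) is at most $Ct^3$. Let a tilde denote an expectation
in $\tilde\rho$, and let $[\,\cdot\,]$ denote the mean over columns and outcomes. For each
outcome apply Eq.~(\ref{chess}) at strength $t\lambda$, choosing in each column the best
rotated copy of the operator concerned, or zero. This gives
\begin{gather}
[(|\tilde\bM_{A,B}|-1-t^2)_+]\le Ct^3,\qquad[(|\tilde\bY|-t)_+]\le Ct^3,\label{tails}\\
[\,|\tilde\bX|\,]+u\,[\,|\tilde\bY_\perp|\,]\le f(u)+Ct^3 .\label{flow}
\end{gather}
Here $\perp$ and $\parallel$ refer to the direction of $\tilde\bX$.

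The hypothesis of Eq.~(\ref{improve}), the low cost of $\rho$ and the identity
$|\bX|^2+|\bY|^2=(|\bM_A|^2+|\bM_B|^2)/2$ give $[|\tilde\bX|^2]\ge1-Ct^2$. We also have
$|\tilde\bX|^2\le|\tilde\bX|+C(|\tilde\bX|-1)_+$ and
$|\tilde\bX|+|\tilde\bY_\parallel|\le\max(|\tilde\bM_A|,|\tilde\bM_B|)$. With
Eq.~(\ref{tails}) these imply
\begin{equation}
[\,|\tilde\bX|\,]\ge1-Ct^2,\qquad[\,|\tilde\bY_\parallel|\,]\le Ct^2 .
\label{Xlow}
\end{equation}
In particular $f(0)\ge1-Ct^2$, by Eq.~(\ref{flow}).

We now use two values of $u$. At $u=t^{1/2}$, Eqs.~(\ref{fup}) and (\ref{taylor}) give
$f_2\le Ct^{1/2}$. At $u=t^{3/4}$, Eq.~(\ref{taylor}) then gives $f(u)\le1+Ct^2$.
Equations~(\ref{flow}) and (\ref{Xlow}) yield $[|\tilde\bY|]\le Ct^{5/4}$, and so
\begin{equation}
[\,|\tilde\bY|^2]\le t\,[\,|\tilde\bY|\,]+C[(|\tilde\bY|-t)_+]\le Ct^{9/4}.
\end{equation}
Hence $\Delta_{t^4\lambda}(A,B)\le Ct^{9/4}$. This is less than $\delta=t^2/20$ when
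$\delta$ is small, which proves Eq.~(\ref{improve}).

We also need the fact that thick slabs are stiff along the planes. Let $Q\subset Q'$ be cut
from the same $\ell$ planes by columns of sides $b\le R<R'$. Within the larger square there
is a unit current from the uniform distribution on the smaller square to that on the larger
one, with dissipation at most $C\ln(R'/R)$. By Thomson's principle and Eq.~(\ref{GD}),
$U_\lambda(M^3_Q-M^3_{Q'})\le C\lambda T\ln(R'/R)/\ell$. It follows that
\begin{equation}
\lambda\ge\lambda_0,\quad\lambda T\ln(R'/R)/\ell\le ct^5
\quad\Longrightarrow\quad\Delta_\lambda(Q,Q')\le\delta .
\label{slab}
\end{equation}
Indeed, measure the maximizer as above and apply Eq.~(\ref{chess}) at strength
$\lambda/t^3$. This gives $[(|\tilde\bM_Q-\tilde\bM_{Q'}|-t^2)_+]\le Ct^3$, and hence
$\Delta_\lambda\le Ct^3\le\delta$.

We can now pass to all scales. For $i\ge1$ put $i'=\lfloor i/2\rfloor$ and
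$\lambda_i=G\lambda_{i'}$. Thus $\lambda_i/\lambda_0$ grows only as a power of $i$, and it
is at most $G^{i'+1}$. We prove by induction on $i\le i_*$ that
\begin{align}
\Delta_{4G\lambda_i}(P_{i'},P_i)&\le9\delta,&&P_{i'}\subset P_i,\ i\ge1,\label{I1}\\
\varrho_{G\lambda_i}(P_i)&\le11\delta,\label{I2}\\
\Delta_{\lambda_0}(P_i,P_i')&\le\delta,&&P_i'\text{ at most $2^i$ planes directly above }P_i,\label{I3}\\
\Delta_{\lambda_0}(P_0,P_i)&\le\delta,&&P_0\subset P_i.\label{I4}
\end{align}
The case $i=0$ is Eq.~(\ref{base}). For the step we use that the square of a mean of
operators is at most the mean of their squares. In particular, if $A$ and $B$ are joined
within their column by a chain of $q$ links, then $\Delta_\lambda(A,B)$ is at most $q$
times the sum of $\Delta_{q^2\lambda}$ over the links.

For Eq.~(\ref{I1}), put $j=\lfloor i'/2\rfloor$. Thicken $P_{i'}$ and $P_i$ into slabs
$Q\subset Q'$ of $2^j$ consecutive planes, and use the chain $P_{i'},Q,Q',P_i$. It
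suffices to bound each link by $\delta$ at strength $36G\lambda_i$. The middle link obeys
Eq.~(\ref{slab}), because $(\lambda_i/\lambda_0)\,i\,2^{-j}$ is bounded uniformly in $i$
and $\theta$ is small. The outer links vanish if $j=0$. Otherwise $i'\ge2$, and each outer
link extends over at least $\Lambda^{i'}\ge36G\lambda_i/\lambda_0$ columns of level $j$.
Equation~(\ref{I3}) at level $j$, convexity and the spreading rule bound it by $\delta$.

For Eq.~(\ref{I2}), use the operator identity
\begin{equation}
|\bM_{P_i}|^2-1=\avg(|\bM_{P_0}|^2-1)-\avg|\bM_{P_0}-\bM_{P_{i'}}|^2
-\avg|\bM_{P_{i'}}-\bM_{P_i}|^2 ,
\end{equation}
where the means run over all $P_0\subset P_{i'}\subset P_i$. It suffices to bound the three
terms at strength $3G\lambda_i$. The first two extend over at least
$\Lambda^i\ge3G\lambda_i/\lambda_0$ columns of level $i'$. By the spreading rule they
contribute $\delta$ each, using Eq.~(\ref{base}) and Eq.~(\ref{I4}) at level $i'$. The last
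term contributes $9\delta$, by Eq.~(\ref{I1}).

For Eq.~(\ref{I3}), the previous level and the spreading rule give
$\Delta_{\Lambda^2\lambda_0}(P_i,P_i')\le\delta$ up to distance $2^{i-1}$. A chain of two
links gives $\Delta_{G\lambda_0}\le4\delta$ up to distance $2^i$.
Equations~(\ref{I2}) and (\ref{improve}) reduce this to $\delta$ at strength $\lambda_0$.

For Eq.~(\ref{I4}), we show that $\Delta_{\lambda_l}(P_l,P_i)\le\delta$ along the sequence
$l=i,i',(i')',\dots,0$ of nested squares. This is trivial for $l=i$. If it holds for $l$,
then Eq.~(\ref{I1}) and a chain of two links give
$\Delta_{\lambda_l/4}(P_{l'},P_i)\le20\delta$. Both squares obey Eq.~(\ref{I2}) at this
strength, and $t^4\lambda_l/4=\lambda_{l'}$. Equation~(\ref{improve}) therefore gives the
claim for $l'$. The induction is complete.

The spectral weights now follow. At level $i_*$ the squares are whole planes. Since
$\langle V\rangle\le U_\lambda(V)$, Eqs.~(\ref{I2}) and (\ref{I3}) give
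Eq.~(\ref{frozen}) with error $12\delta$, up to the distance
$2^{i_*}=(L/b)^{\ln2/\ln\Lambda}$. This weight is elastic. The sum rule bounds
$\int E(1-e^{-\beta E})S_z(0,E)\,dE$ by a constant, so the weight per spin at $\kappa=0$
outside any fixed window around $E=0$ is $O(L^{-2})$.

The form factor of $P_0$ is bounded below for $|\kappa|\le1/b$. Equation~(\ref{I4}) at
level $i_*$ thus gives $L^{-2}\sum_{0<|\kappa|\le1/b}S_z(\kappa)\le C\delta$. These wave
vectors contribute at most $C\delta$ to Eq.~(\ref{liquid}) and, by the Schwarz inequality,
to Eq.~(\ref{twoD}). For $|\kappa|>1/b$, note that
$\langle\bn_{\kappa,z}\cdot\bn_{-\kappa,z'}\rangle$ is real and even in $\kappa$, by
inversion symmetry. Let $\mathsf K$ multiply each such Fourier mode by the sign of this
correlation and annihilate the other modes. Equation~(\ref{cross}), for a cut between $z$
and $z'$, then proves Eq.~(\ref{twoD}).

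By Eq.~(\ref{GD}), the susceptibility $\int(2/E)\tanh(\beta E/2)S_z(\kappa,E)\,dE$ is at
most $C/|\kappa|^2$. Together with the infrared bound, this limits the weight in
$|E|\le\omega$ to $C\min(1/|\kappa|,\omega/|\kappa|^2)+CT/|\kappa|^2$. The sum over
$|\kappa|>1/b$ is at most $C\omega\ln(1/\omega)+CT\ln b$ per spin, which proves
Eq.~(\ref{liquid}).

Finally let $T\le c_0r$. Temperature changes $p_0$ by at most $T\ln2$, so
$p_0(h)\ge m_*h-o(r)$ at $h=\delta r$. The argument after Eq.~(\ref{outer}), with this
$h$, gives $a_-a_+\ge m_*^2-\delta-o(1)$. Conversely, decoupling the outer plane shows that
$p_\mp\le p_0+CKr$. By convexity,
$a_\mp\le\varphi_\mp(g)\le p_\mp(\sqrt r)/(\sqrt r-g)\le m_*+o(1)$. Hence
$m_z=m_*+O(\delta)$. Taking $\delta$ small compared with $\epsilon$ completes the proof of
the theorem.

The theorem also fixes the line shape of the frozen signal. For $q$ consecutive planes, the
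elastic intensity along the rod is
$I(k)=q^{-1}\langle|\sum_ze^{ikz}\eta_z\bN_z|^2\rangle$. Let $T\le c_0r$, and let each
$J_z$ be ferromagnetic, independently, with probability $0<x_F<1$. Then $\eta_z\eta_{z'}$
has mean $\zeta^{|z-z'|}$, where $\zeta=2x_F-1$. By Eq.~(\ref{frozen}) and Parseval's
identity, replacing every $\bN_z$ by that of the first plane changes $I$ by at most
$C\sqrt\epsilon$ in $L^1(dk)$. Let $L\to\infty$ and then $q\to\infty$. Within this error,
the disorder average of $I$ is
\begin{equation}
m_*^2\,\frac{1-\zeta^2}{1-2\zeta\cos k+\zeta^2},
\label{rod}
\end{equation}
the Hendricks--Teller profile~\cite{ht}. Its correlation length is $1/\ln(1/|\zeta|)$ plane
spacings. With the spacing 6.56~\AA, the length 6.2~\AA\ of the broad peak in
Ref.~\cite{chen} would correspond to about one reversed coupling in three. The bound
168~\AA\ for the sharp peak would correspond to fewer than one in fifty. With the numerical
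value $m_*\approx0.307$~\cite{sandvik}, the frozen fraction $4m_*^2/3$ is about 13\%.

Three conclusions hold throughout the range of the theorem. First, the interplane exchange
causes the freezing, since for $J_z=0$ the weight $\langle|\bN_z|^2\rangle$ vanishes as
$L\to\infty$ at every $T>0$~\cite{mw}. Second, the Edwards--Anderson parameter of plane
$z$, defined as its elastic weight per spin, is $m_z^2+O(\epsilon)$. Since
$|\bN_z|^2\le1/4+O(L^{-2})$, the rods hold at most one third of the total weight. Third,
every spin contributes to both components. A frozen signal with interplane correlations,
seen together with a liquid 2D signal, therefore does not by itself imply phase separation.

The result has limits. The disorder in Eq.~(\ref{H}) is uniform within each layer and
unfrustrated, so the frozen state is a quantum analog of the Mattis glass~\cite{mattis}.
Lithium vacancies and holes are absent. We do not account for the measured transition
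temperature or for the 1~meV energy scale of the liquid, and we do not exclude phase
separation in the real crystal. The constants $r_0$ and $c_0$ are too small for numerical
use, and the freezing temperature is bounded only from below.

In summary, weakly coupled $S$=1/2 Heisenberg planes freeze for
$T\le c_0J/\ln(J/|J_\perp|)$, for every sequence of signs of the interplane exchange and
any fixed spread of its magnitude. Only the weight on the $(\pi,\pi)$ rods freezes. Up to
an arbitrarily small error, the rest stays two-dimensional and inelastic. The proof uses no
symmetry in the stacking direction. Extending it to frustrating disorder within the planes
would require replacements for both reflection positivity and the Lee--Yang theorem.

\end{document}
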